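\documentclass[a4paper,fleqn]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\ev}{ev}

\begin{document}
\title{Word equations with powers and the equivalence problem\\ for HD0L sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
An HD0L sequence is the image, under a morphism, of the iterates of a word under another morphism. We prove that two
HD0L sequences over $n$ letters can have their first $\exp((1+o(1))\sqrt{n\log n})$ terms in common without being
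equal. Hence the $2n$-conjecture for D0L sequences has no HD0L analogue, even if $2n$ is replaced by an arbitrary
polynomial. We also prove that the equivalence problem for HD0L sequences is coNP-hard. Both results come from word
identities that convert powers of one word into powers of another and that can be nested.

The construction is essentially optimal for blocks of agreement that occur arbitrarily late. We show that the block
length which forces two HD0L sequences over $n$ letters to be ultimately equal is $\exp(\Theta(\sqrt{n\log n}))$.
This bound does not depend on the sizes of the morphisms.

\medskip\noindent
\emph{Keywords}: word equation, HD0L system, sequence equivalence, $2n$-conjecture, test set, Landau's function
\end{abstract}

\section{Introduction}
Every system of word equations in finitely many unknowns is equivalent to a finite subsystem \cite{AL,Gu}, but little
is known about how large that subsystem may have to be. The classical lower bounds \cite{KP,KS} are polynomial, and
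they come from the equation
\begin{equation}\label{eq:power}
  X_1^k \dotsm X_m^k = (X_1 \dotsm X_m)^k.
\end{equation}
For example, $(01)^k 0^k (10)^k = (01010)^k$ is true for $k \leq 2$ and false for $k = 3$. Noncommuting words
satisfying \eqref{eq:power} for more values of $k$ would give better bounds (see \cite[Sect.~6]{KS}), but Saarela
proved that three positive values force the words to commute \cite{Sa19}. Two values leave much more room. Peltomäki
and Saarela \cite{PS} classified the solutions for $k = 2$ that are built from the roots of the minimal squares of
optimal squareful words, and these include all reversed standard words.

Our starting point is a way of reading such solutions. The left side of \eqref{eq:power} stores a bit, the choice of
$k \in \{1,2\}$, in the exponents of short words. The right side stores the same bit in the exponent of one long word.
We construct identities of a similar kind that move many independent bits at once and that can be applied again to
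their own output. We use them to obtain lower bounds for one of the oldest applications of the compactness theorem.

An \emph{HD0L system over $n$ letters} consists of an alphabet $A$ with at most $n$ letters, a word $w \in A^*$, and
morphisms $\varphi\colon A^* \to A^*$ and $h\colon A^* \to \Sigma^*$. It generates the \emph{HD0L sequence}
\begin{equation*}
  h(w),\ h\varphi(w),\ h\varphi^2(w),\ \ldots.
\end{equation*}
If $h$ is the identity, we have a \emph{D0L sequence}. The \emph{equivalence problem} asks if two given systems
generate the same sequence. It is decidable for D0L systems \cite{CF}, and the compactness theorem implies that it is
decidable for HD0L systems as well \cite{CK}.

The natural algorithm compares initial terms, so one wants to know how many are needed. Let $T(n)$ be the least
number, possibly infinite, such that any two HD0L sequences over $n$ letters having their first $T(n)$ terms in common
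are equal. If $\Sigma$ has one letter, then $2n$ terms suffice by linear algebra. The $2n$-conjecture asserts that they
also suffice for D0L sequences (see \cite{RS,Ho12}). Honkala proved bounds depending only on $n$ for polynomially
bounded and for marked D0L systems \cite{Ho03,Ho12}. Ruohonen gave explicit test sets for iterated morphisms
\cite{Ru05} and a polynomial time algorithm for D0L systems over a fixed alphabet \cite{Ru08}. We know of no earlier
superlinear lower bound for $T(n)$ and of no earlier coNP-hardness result for the equivalence problem.

Let $g(n)$ be \emph{Landau's function}, the largest order of a permutation of $n$ points. Our main construction,
Theorem~\ref{thm:main}, has the following consequence.

\begin{theorem}\label{thm:terms}
  We have $T(n) \geq g(n-2)$ for all $n \geq 3$. In particular, $T(n) \geq \exp((1+o(1))\sqrt{n \log n})$.
\end{theorem}

For instance, there are two different HD0L sequences over $12$ letters whose first $29$ terms agree.

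Landau's function is not an accident of the construction. Let $G(n)$ be the least number with the following property:
if two HD0L sequences over $n$ letters agree on infinitely many blocks of $G(n)$ consecutive indices, then they agree
from some index on.

\begin{theorem}\label{thm:blocks}
  The number $G(n)$ is finite, and $G(n) = \exp(\Theta(\sqrt{n \log n}))$.
\end{theorem}

Theorem~\ref{thm:terms} concerns one particular algorithm. The same identities give an obstacle for all algorithms.

\begin{theorem}\label{thm:hard}
  The equivalence problem for HD0L systems is coNP-hard.
\end{theorem}

Theorem~\ref{thm:complete} is a more precise statement and gives a class of systems for which the problem is
coNP-complete. We do not determine the complexity in general. Neither do we prove that $T(n)$ is finite; this would
follow from a bound on the length of decreasing chains of word equations, which remains a central open problem
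\cite{KS}.

Section~\ref{sec:prelim} lists the known results that we use. Section~\ref{sec:main} contains the construction and the
proof of Theorem~\ref{thm:terms}. We prove Theorem~\ref{thm:blocks} in Section~\ref{sec:blocks} and
Theorem~\ref{thm:hard} in Section~\ref{sec:complexity}. Section~\ref{sec:remark} records a consequence for test sets.

\section{Preliminaries}\label{sec:prelim}
Our terminology on words follows \cite{Lo}. The empty word is $\varepsilon$, the length of $w$ is $\abs{w}$, and the
\emph{Parikh vector} $\Psi(w) \in \Z^A$ of $w \in A^*$ lists how many times each letter occurs in $w$. Morphisms are
composed from right to left. A morphism is \emph{nonerasing} if it maps no letter to $\varepsilon$. Sequences are
indexed from $0$.

Two words $B$ and $M$ \emph{commute} if $BM = MB$. The following is the two-word case of the defect theorem.

\begin{proposition}[{\cite[Ch.~1]{Lo}}]\label{prp:code}
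  If $B$ and $M$ do not commute, then each word of $\{B,M\}^*$ has a unique factorization as a product of the words
  $B$ and $M$.
\end{proposition}

The number $g(n)$ is the largest least common multiple of positive integers whose sum is $n$. Let $\psi(n)$ be the
largest finite order of an element of $\mathrm{GL}_n(\Z)$. Both functions are nondecreasing, and permutation matrices
show that $g(n) \leq \psi(n)$. The next estimate is due to Landau for $g$ and to Levitt and Nicolas for $\psi$.

\begin{proposition}[\cite{La,LN}]\label{prp:landau}
  We have $\log g(n) \sim \log \psi(n) \sim \sqrt{n \log n}$ as $n \to \infty$.
\end{proposition}

We need the Skolem--Mahler--Lech theorem in the following form.

\begin{proposition}[{see \cite[Ch.~2]{EPSW}}]\label{prp:sml}
  Let $\gamma_1, \ldots, \gamma_s$ be nonzero complex numbers such that $\gamma_i/\gamma_j$ is not a root of unity
  when $i \neq j$, and let $p_1, \ldots, p_s$ be complex polynomials. Then $\sum_i p_i(t) \gamma_i^t$ vanishes either
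  for all integers $t \geq 0$ or for only finitely many of them.
\end{proposition}

A \emph{straight-line program} defines a list of words, each as a product of letters and earlier words of the list. It
\emph{generates} the last word.

\begin{proposition}[\cite{Pl}]\label{prp:slp}
  It is decidable in polynomial time whether two straight-line programs generate the same word.
\end{proposition}

\section{Construction of the Sequences}\label{sec:main}
We show that the indices at which two HD0L sequences differ can be prescribed freely over a very long period.

\begin{theorem}\label{thm:main}
  Let $n \geq 3$, and let $S$ be any set of residues modulo $g(n-2)$. There exist an alphabet $A$ of $n$ letters, a
  morphism $\varphi$ permuting these letters, a morphism $h\colon A^* \to \{0,1\}^*$, and words $u, v \in A^*$ such
  that for all $t \geq 0$,
  \begin{equation*}
    h\varphi^t(u) \neq h\varphi^t(v) \quad \text{if and only if} \quad t \bmod g(n-2) \in S.
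  \end{equation*}
\end{theorem}

The first theorem of the introduction is a special case.

\begin{proof}[Proof of Theorem~\ref{thm:terms}]
  Let $S$ consist of the residue $-1$. The two sequences of Theorem~\ref{thm:main} are then different, and their first
  $g(n-2) - 1$ terms agree. The asymptotic bound follows from Proposition~\ref{prp:landau}.
\end{proof}

Since $\varphi$ merely permutes letters, all the work in Theorem~\ref{thm:main} is done by the equation $u = v$. Each
cycle of $\varphi$ will supply one bit, and we need an equation that fails exactly when all of these bits are $0$.
Thus we have to express a long disjunction. The usual methods for this introduce auxiliary unknowns, which are not
available here because $\varphi$ would have to supply their values. Let us first fix how the bits are stored.

\begin{definition}
  For $k \geq 0$, let $\Gamma_k$ be the alphabet $\{b, m, x_1, y_1, \ldots, x_k, y_k\}$. A morphism
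  $f\colon \Gamma_k^* \to \Sigma^*$ \emph{represents} the vector $(e_1, \ldots, e_k) \in \{0,1\}^k$ if the words
  $B = f(b)$ and $M = f(m)$ do not commute and, for all $j$,
  \begin{equation*}
    (f(x_j), f(y_j)) =
    \begin{cases}
      (B, B)       & \text{if $e_j = 0$}, \\
      (B^{k+3}, M) & \text{if $e_j = 1$}.
    \end{cases}
  \end{equation*}
\end{definition}

Let $k \geq 1$, and set $N = k+2$. Put $K_j = x_j^{N-1} y_j$ for $1 \leq j \leq k$ and $E = b^{N^2-2N-3} m$. The last
exponent equals $(N-3)(N+1)$, so it is nonnegative. Define a nonerasing morphism
$\sigma_k\colon \Gamma_{k-1}^* \to \Gamma_k^*$ by
\begin{alignat}{2}\label{eq:sigma}
  &\sigma_k(b) = b^{N^2-1} m, &\qquad& \sigma_k(x_j) = K_j^{N-1} x_j^{N-1} m, \nonumber \\
  &\sigma_k(m) = K_k \, b^{N^2-1} m \, b^{N+1} x_k E, && \sigma_k(y_j) = K_k K_j x_j x_k E,
\end{alignat}
where $1 \leq j < k$.

The word $\sigma_k(x_j)$ plays the part of the left side of \eqref{eq:power}: it turns the choice between two powers
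of $B$ into a choice between two powers of a longer word. In $\sigma_k(y_j)$ and $\sigma_k(m)$, the bit $e_k$ decides
whether an occurrence of $M$ is placed in step with the period of that word.

\begin{lemma}\label{lem:step}
  Let $k \geq 1$, and suppose that $f$ represents $(e_1, \ldots, e_k)$.
  \begin{enumerate}
    \item If $e_k = 1$, then the images of all letters under $f\sigma_k$ are powers of a single word.
    \item If $e_k = 0$, then $f\sigma_k$ represents $(e_1, \ldots, e_{k-1})$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Let $B = f(b)$ and $M = f(m)$, and set
  \begin{equation*}
    X = B^{N^2-1} M \quad \text{and} \quad Y = B^N X B^{N^2-N-1} M.
  \end{equation*}
  Then $f\sigma_k(b) = X$. Since $k+3 = N+1$ and $(N-1)(N+1) = N^2-1$, we have, for $1 \leq j \leq k$,
  \begin{equation}\label{eq:K}
    (f(K_j), f(x_j)) =
    \begin{cases}
      (B^N, B)     & \text{if $e_j = 0$}, \\
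      (X, B^{N+1}) & \text{if $e_j = 1$}.
    \end{cases}
  \end{equation}
  Let $j < k$. From \eqref{eq:K}, we obtain
  \begin{equation*}
    f\sigma_k(x_j) =
    \begin{cases}
      B^{N(N-1)} B^{N-1} M = X  & \text{if $e_j = 0$}, \\
      X^{N-1} B^{N^2-1} M = X^N & \text{if $e_j = 1$}.
    \end{cases}
  \end{equation*}
  Using also the equalities $B^{2N+2} f(E) = X$ and $B^{N+2} f(E) = B^{N^2-N-1} M$, we get
  \begin{equation*}
    f\sigma_k(y_j) =
    \begin{cases}
      B^N \cdot B^N \cdot B \cdot B \cdot f(E) = X           & \text{if $e_k = 0$ and $e_j = 0$}, \\
      B^N \cdot X \cdot B^{N+1} \cdot B \cdot f(E) = Y       & \text{if $e_k = 0$ and $e_j = 1$}, \\
      X \cdot B^N \cdot B \cdot B^{N+1} \cdot f(E) = X^2     & \text{if $e_k = 1$ and $e_j = 0$}, \\
      X \cdot X \cdot B^{N+1} \cdot B^{N+1} \cdot f(E) = X^3 & \text{if $e_k = 1$ and $e_j = 1$}.
    \end{cases}
  \end{equation*}
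  Finally, $f\sigma_k(m) = f(K_k) X B^{N+1} f(x_k) f(E)$. This is the product on the second line if $e_k = 0$ and the
  product on the fourth line if $e_k = 1$, so it equals $Y$ or $X^3$, respectively.

  If $e_k = 1$, then all of the images are powers of $X$. Suppose that $e_k = 0$. Then $b$ and $m$ are mapped to $X$
  and $Y$, and the pair $(x_j, y_j)$ is mapped to $(X, X)$ or $(X^N, Y)$ according to whether $e_j$ is $0$ or $1$.
  As $N = (k-1) + 3$, it remains to check that $X$ and $Y$ do not commute. Written as a product of $B$ and $M$, the
  word $XY$ has $N^2 - 1$ factors $B$ before the first factor $M$, while $YX$ has $N^2 + N - 1$ of them. Hence
  $XY \neq YX$ by Proposition~\ref{prp:code}.
\end{proof}

\begin{example}
  For $k = 1$, we have $\sigma_1(b) = b^8 m$ and $\sigma_1(m) = x_1^2 y_1 b^8 m b^4 x_1 m$. Let $B = 0$ and $M = 1$,
  so that $f\sigma_1(b) = 0^8 1$. The word $f\sigma_1(m)$ equals $(0^8 1)^3$ if $e_1 = 1$ and $0^{11} 1 0^5 1$ if
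  $e_1 = 0$.
\end{example}

Define words over $\Gamma_k$ by $u_0 = bm$, $v_0 = mb$, $u_k = \sigma_k(u_{k-1})$, and $v_k = \sigma_k(v_{k-1})$.

\begin{proposition}\label{prp:disjunction}
  If $f$ represents $(e_1, \ldots, e_k)$, then $\abs{f(u_k)} = \abs{f(v_k)}$, and $f(u_k) \neq f(v_k)$ if and only if
  $e_j = 0$ for all $j$.
\end{proposition}
\begin{proof}
  The lengths are equal because $u_k$ and $v_k$ are the images of $bm$ and $mb$ under the same morphism. We prove the
  second claim by induction. For $k = 0$, it says that $f(b)$ and $f(m)$ do not commute, which holds by definition.
  Let $k \geq 1$. The words $f(u_k)$ and $f(v_k)$ are the images of $u_{k-1}$ and $v_{k-1}$ under $f\sigma_k$. If
  $e_k = 1$, then by Lemma~\ref{lem:step} they are powers of one word, and having the same length, they are equal. If
  $e_k = 0$, then the same lemma allows us to apply the induction hypothesis to $f\sigma_k$.
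\end{proof}

To save letters, we obtain both $x_j$ and $y_j$ from a single word $z$, as $z01$ and $0z1$. The idea of inserting a
power of $01$ between $0$ and $1$ is not new. It appears in the chains of equations in \cite{KS}, in the one-variable
equations with three solutions in \cite{NS}, and in Hamai's recent independent system of four equations \cite{Ha}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Choose positive integers $q_1, \ldots, q_k$ with sum $n-2$ and least common multiple $g(n-2)$. Let $A$ consist of
  two letters $a$ and $c$ and of the letters $z_{j,r}$, where $1 \leq j \leq k$ and $r \in \Z/q_j\Z$. Let $\varphi$
  fix $a$ and $c$ and map $z_{j,r}$ to $z_{j,r+1}$. Set
  \begin{equation*}
    h(a) = 0, \quad h(c) = 1, \quad h(z_{j,0}) = \varepsilon, \quad
    h(z_{j,r}) = (01)^{k+2} \quad \text{for $r \neq 0$}.
  \end{equation*}
  For a residue $s$ modulo $g(n-2)$, define $\theta_s\colon \Gamma_k^* \to A^*$ by
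  \begin{equation*}
    \theta_s(b) = ac, \quad \theta_s(m) = a(ac)^{k+2}c, \quad
    \theta_s(x_j) = z_{j,-s}\,ac, \quad \theta_s(y_j) = a\,z_{j,-s}\,c.
  \end{equation*}
  The morphism $h\varphi^t\theta_s$ maps $b$ to $B = 01$ and $m$ to $M = 0(01)^{k+2}1$. These words do not commute
  because $M$ begins with $00$. The pair $(x_j, y_j)$ is mapped to $(B, B)$ if $t \equiv s \pmod{q_j}$ and to
  $(B^{k+3}, M)$ otherwise. Thus $h\varphi^t\theta_s$ represents a vector, and this vector is zero exactly when
  $t \equiv s \pmod{g(n-2)}$.

  Let $u = \prod_{s \in S} \theta_s(u_k)$ and $v = \prod_{s \in S} \theta_s(v_k)$, with the factors in the same order.
  By Proposition~\ref{prp:disjunction}, corresponding factors have images of equal length under $h\varphi^t$.
  Therefore $h\varphi^t(u) \neq h\varphi^t(v)$ if and only if
  $h\varphi^t\theta_s(u_k) \neq h\varphi^t\theta_s(v_k)$ for some $s \in S$. By the same proposition, this means that
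  the residue of $t$ belongs to $S$.
\end{proof}

\section{Length of Blocks of Agreement}\label{sec:blocks}
We now turn to the upper bound in Theorem~\ref{thm:blocks}. The method, which is to encode words by polynomials and
apply the Skolem--Mahler--Lech theorem to the exponents, follows Ruohonen \cite{Ru05,Ru08}; see also \cite{Sa15} for
the linear algebra. We begin by bounding the period that can occur in the exponents. Estimates of this kind are known
\cite{BM,YLN}, and we include a short proof of the one we need.

\begin{lemma}\label{lem:period}
  Consider an integer matrix of size $d \times d$. Let $P$ be the least common multiple of the orders of those
  quotients of two nonzero eigenvalues that are roots of unity, with $P = 1$ if there are none. Then
  $P \leq \psi(d)^3$.
\end{lemma}
\begin{proof}
  For a nonzero eigenvalue $\alpha$, let $d_\alpha$ be its degree over $\Q$, and let $w_\alpha$ be the order of the
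  cyclic group of roots of unity in $\Q(\alpha)$. These numbers depend only on the minimal polynomial of $\alpha$.
  Let $D$ be the least common multiple of the numbers $d_\alpha$ and $W$ that of the numbers $w_\alpha$.

  Taking one $\alpha$ for each minimal polynomial, we have $\sum d_\alpha \leq d$, so $D \leq g(d) \leq \psi(d)$. The
  $w_\alpha$th cyclotomic polynomial has degree at most $d_\alpha$. The companion matrices of these polynomials,
  together with an identity block, form a block diagonal element of $\mathrm{GL}_d(\Z)$ of order $W$. Hence
  $W \leq \psi(d)$.

  Let $\alpha$ and $\beta$ be nonzero eigenvalues such that $\alpha/\beta$ is a root of unity, and let
  $F = \Q(\alpha^P) = \Q(\beta^P)$. The degree $s$ of $\alpha$ over $F$ divides $d_\alpha$. Every conjugate of
  $\alpha$ over $F$ is $\alpha$ times a root of unity, so the norm of $\alpha$ over $F$ is $\alpha^s \omega$ for a
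  root of unity $\omega$. This norm lies in $F$, so $\omega \in \Q(\alpha)$ and $\omega^W = 1$. It follows that
  $\alpha^{DW} \in F$. Likewise $\beta^{DW} \in F$. Now $(\alpha/\beta)^{DW}$ is a root of unity in
  $F \subseteq \Q(\alpha)$, and therefore $(\alpha/\beta)^{DW^2} = 1$. Thus $P$ divides $DW^2$.
\end{proof}

\begin{proposition}\label{prp:blocks}
  Let $A$ be an alphabet of $d$ letters, let $\varphi\colon A^* \to A^*$ and $h\colon A^* \to \Sigma^*$ be morphisms,
  and let $u, v \in A^*$. There exist $k \leq d\,\psi(d)^3$ and $t_0$ such that the following holds for all
  $t \geq t_0$: if $h\varphi^i(u) = h\varphi^i(v)$ for $t \leq i < t+k$, then this equality holds for all $i \geq t$.
\end{proposition}
\begin{proof}
  For $\mathbf{v} \in \Z^A$, set $\lambda_t(\mathbf{v}) = \sum_{a \in A} \mathbf{v}_a \abs{h\varphi^t(a)}$. Then
  $\lambda_t(\mathbf{v}) = \lambda_0(C^t \mathbf{v})$, where $C$ is the matrix with columns $\Psi(\varphi(a))$. Let
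  $P$ be the number associated with $C$ in Lemma~\ref{lem:period}.

  For $t \geq d$, the number $\lambda_t(\mathbf{v})$ is a sum of terms $p_\alpha(t) \alpha^t$, where $\alpha$ ranges
  over the nonzero eigenvalues of $C$ and the $p_\alpha$ are polynomials. Restrict $t$ to a residue class $r$ modulo
  $P$, and collect the terms having the same value of $\alpha^P$. The quotient of two different such values is not a
  root of unity. By Proposition~\ref{prp:sml}, either $\lambda_t(\mathbf{v}) = 0$ for all $t \geq d$ in the class, or
  this happens for only finitely many $t$ in the class. Let $\Lambda_r$ be the group of the vectors $\mathbf{v}$ of
  the first kind. The quotient $\Z^A/\Lambda_r$ is torsion-free, so its group ring $R_r = \Z[\Z^A/\Lambda_r]$ is a
  ring of Laurent polynomials and, in particular, an integral domain.

  Write $z^{\mathbf{v}}$ for the monomial of $R_r$ corresponding to $\mathbf{v}$, and let $\xi$ be an indeterminate.
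  For $t \geq d$ in the class $r$, the rule $z^{\mathbf{v}} \mapsto \xi^{\lambda_t(\mathbf{v})}$ defines a ring
  homomorphism $\ev_t\colon R_r \to \Z[\xi, \xi^{-1}]$. Two different monomials of $R_r$ have the same image for only
  finitely many such $t$. Consequently,
  \begin{equation}\label{eq:nonzero}
    \text{if $c \in R_r$ is nonzero, then $\ev_t(c) \neq 0$ for all large $t$ in the class $r$.}
  \end{equation}

  Identify the letters of $\Sigma$ with distinct positive integers, and encode a word $w = a_0 \dotsm a_{\ell-1}$ over
  $\Sigma$ by the polynomial $[w] = \sum_i a_i \xi^i$. This encoding is injective, and
  $[ww'] = [w] + \xi^{\abs{w}} [w']$. For $w \in A^*$, define $\partial w \in R_r^A$ by
  $(\partial w)_a = \sum z^{\Psi(p)}$, where the sum is over all words $p$ such that $pa$ is a prefix of $w$. Then
  $[h\varphi^t(w)] = \sum_a \ev_t((\partial w)_a) [h\varphi^t(a)]$. Setting
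  $\rho_s = \partial\varphi^s(u) - \partial\varphi^s(v)$, we obtain
  \begin{equation}\label{eq:linear}
    [h\varphi^{t+s}(u)] - [h\varphi^{t+s}(v)] = \sum_{a \in A} \ev_t((\rho_s)_a) \, [h\varphi^t(a)].
  \end{equation}

  Call an index $s$ \emph{new for $r$} if $\rho_s$ is not in the span of $\rho_0, \ldots, \rho_{s-1}$ over the field
  of fractions of $R_r$. At most $d$ indices are new for each $r$. Hence some $k \in \{0, 1, \ldots, dP\}$ is new for
  no $r$, and $k \leq d\,\psi(d)^3$ by Lemma~\ref{lem:period}. Clearing denominators, we find for each $r$ a relation
  $c_{r,0}\rho_0 + \dotsb + c_{r,k}\rho_k = 0$ with coefficients in $R_r$ and $c_{r,k} \neq 0$. By \eqref{eq:linear},
  \begin{equation*}
    \sum_{s=0}^{k} \ev_t(c_{r,s}) \bigl( [h\varphi^{t+s}(u)] - [h\varphi^{t+s}(v)] \bigr) = 0
  \end{equation*}
  for all $t \geq d$ in the class $r$. By \eqref{eq:nonzero}, there exists $t_0 \geq d$ such that
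  $\ev_t(c_{r,k}) \neq 0$ whenever $t \geq t_0$ and $r$ is the class of $t$. For every such $t$, agreement at the
  indices $t, \ldots, t+k-1$ therefore implies agreement at $t+k$. The claim follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blocks}]
  Take two HD0L systems over $n$ letters. By passing to the disjoint union of their alphabets, we may assume that they
  share the morphisms $\varphi$ and $h$ and have at most $2n$ letters in total. Proposition~\ref{prp:blocks} then
  gives the upper bound in
  \begin{equation*}
    g(n-2) \leq G(n) \leq 2n\,\psi(2n)^3.
  \end{equation*}
  For the lower bound, apply Theorem~\ref{thm:main} with a single residue in $S$. The resulting sequences differ
  infinitely often and agree on infinitely many blocks of length $g(n-2) - 1$. Proposition~\ref{prp:landau} completes
  the proof.
\end{proof}

The index $t_0$ of Proposition~\ref{prp:blocks} depends on the morphisms and on the words $u$ and $v$. This is the
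reason why the argument does not bound $T(n)$.

\section{Application to the Equivalence Problem}\label{sec:complexity}
In this section, the alphabets are part of the input, and a morphism is given by writing out the images of the letters.

\begin{definition}
  An HD0L system with iterated morphism $\varphi$ and initial word $w$ is \emph{bounded} if $\varphi$ is nonerasing
  and the set $\{\varphi^t(w) : t \geq 0\}$ is finite.
\end{definition}

The systems of Theorem~\ref{thm:main} are bounded. The following description of bounded systems is standard; see
\cite{Vi}, where Landau's function appears in connection with the size of a finite D0L language.

\begin{lemma}\label{lem:bounded}
  In a bounded system over $n$ letters, there is a set $A_0$ of letters such that $\varphi$ permutes $A_0$ and
  $\varphi^n(w) \in A_0^*$.
\end{lemma}
\begin{proof}
  Form a graph on the letters that occur in some $\varphi^t(w)$, with an edge from $a$ to each letter of
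  $\varphi(a)$. Let $A_0$ be the set of letters lying on cycles. If $a$ lies on a cycle of length $s$, then
  $\varphi^s(a) = paq$ for some words $p$ and $q$. Were $pq$ nonempty, the lengths $\abs{\varphi^{js}(a)}$ would be
  unbounded, as $\varphi$ is nonerasing. So $\varphi^s(a) = a$, and $\varphi(a)$ is just the next letter of the cycle.
  Thus $\varphi$ permutes $A_0$. Every walk of length $n$ reaches a cycle and stays there, so
  $\varphi^n(w) \in A_0^*$.
\end{proof}

From index $n$ on, the sequence of a bounded system thus has a period of length at most $g(n)$. By the theorem of Fine
and Wilf \cite{FW}, two sequences with periods $p$ and $q$ that agree on $p+q$ consecutive indices are equal. Hence
the first $n + 2g(n)$ terms decide the equivalence of two bounded systems over $n$ letters. For this class,
Theorem~\ref{thm:terms} is therefore sharp, including the constant in the exponent.

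The next theorem implies Theorem~\ref{thm:hard}.

\begin{theorem}\label{thm:complete}
  The equivalence problem for bounded HD0L systems is coNP-complete. It remains coNP-hard when the two systems share
  the morphisms $\varphi$ and $h$, both morphisms are nonerasing, $\Sigma = \{0,1\}$, and the initial words have
  length two.
\end{theorem}
\begin{proof}
  Two inequivalent bounded systems differ at an index $t < n + 2g(n)$. Since $g(n) \leq n!$, this index has
  polynomially many binary digits, and we can guess it. For $t \leq n$, the word $h\varphi^t(w)$ has an obvious
  straight-line program of polynomial size. For $t > n$, it equals $h\pi^{t-n}\varphi^n(w)$, where $\pi$ is the
  permutation of Lemma~\ref{lem:bounded}. We compute $\pi^{t-n}$ by repeated squaring and again obtain a program of
  polynomial size. By Proposition~\ref{prp:slp}, the two terms can be compared in polynomial time. So the problem is
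  in coNP.

  For hardness, we reduce from the unsatisfiability of a formula with clauses $C_1, \ldots, C_k$, $k \geq 1$, each
  having at most three literals. We encode assignments by residues, as Stockmeyer and Meyer did for unary languages
  \cite{SM}. Let $p_i$ be the $i$th prime. An integer $s \geq 0$ determines the assignment in which the $i$th variable
  is true if and only if $p_i$ divides $s$. Every assignment arises in this way. Let $q_j$ be the product of the primes
  corresponding to the variables of $C_j$. Then $q_j$ is polynomially bounded in the size of the formula, and whether
  $s$ satisfies $C_j$ depends only on $s$ modulo $q_j$.

  The words $u_k$ and $v_k$ are too long to be written out, so we let $\varphi$ produce them. Regard
  $\Gamma_0, \ldots, \Gamma_k$ as disjoint alphabets. Rename the letters $x_j$ and $y_j$ of $\Gamma_k$ as $x_{j,0}$
  and $y_{j,0}$, and add letters $x_{j,r}$ and $y_{j,r}$ for all other $r \in \Z/q_j\Z$. Let $A$ consist of all these
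  letters. On $\Gamma_{i-1}$, where $1 \leq i \leq k$, let $\varphi$ equal $\sigma_i$. Let $\varphi$ fix the letters
  $b$ and $m$ of $\Gamma_k$, and put $\varphi(x_{j,r}) = x_{j,r+1}$ and $\varphi(y_{j,r}) = y_{j,r+1}$.

  Let $h$ map every letter of $\Gamma_0 \cup \dotsb \cup \Gamma_{k-1}$ to $0$ and the letters $b$ and $m$ of
  $\Gamma_k$ to $0$ and $1$. On the remaining letters, set
  \begin{equation*}
    (h(x_{j,r}), h(y_{j,r})) =
    \begin{cases}
      (0, 0)       & \text{if the residue $r$ satisfies $C_j$}, \\
      (0^{k+3}, 1) & \text{otherwise}.
    \end{cases}
  \end{equation*}
  The initial words are $u_0$ and $v_0$. By \eqref{eq:sigma}, each image under $\varphi$ has length $O(k^2)$, so the
  two systems can be constructed in polynomial time. They are bounded and have all the stated properties.

  If $t < k$, then $\varphi^t(u_0) = u_t$ and $\varphi^t(v_0) = v_t$ are words of equal length over $\Gamma_t$, and $h$
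  maps them to the same power of $0$. If $t = k+s$ with $s \geq 0$, then the two terms are $h\varphi^s(u_k)$ and
  $h\varphi^s(v_k)$. The restriction of $h\varphi^s$ to $\Gamma_k^*$ represents the vector in which $e_j = 0$ exactly
  when $s$ satisfies $C_j$. By Proposition~\ref{prp:disjunction}, the two terms differ if and only if $s$ satisfies
  every clause. The systems are therefore equivalent if and only if the formula is unsatisfiable.
\end{proof}

\section{Remark on Test Sets}\label{sec:remark}
A subset of a language $L$ is a \emph{test set} for $L$ if any two morphisms that agree on the subset agree on all of
$L$. In view of Theorem~\ref{thm:terms}, one might hope to replace the long initial segment of a D0L sequence by a few
well-chosen terms. This is not possible.

\begin{proposition}
  For each $n \geq 3$, there is a D0L sequence over $2n$ letters whose set of terms $L$ has $g(n-2)$ elements and has
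  no test set other than $L$ itself.
\end{proposition}
\begin{proof}
  Take $A$, $\varphi$, $h$, $u$, and $v$ from the proof of Theorem~\ref{thm:main} with $S = \{0\}$. The permutation
  $\varphi$ has order $g(n-2)$. Let $\overline{A}$ be a disjoint copy of $A$, let $\varphi$ act on it in the same way,
  and set $w_t = \varphi^t(u\overline{v})$. For $s \geq 0$, let $f_s$ act as $h\varphi^s$ on $A$ and erase
  $\overline{A}$, and let $f'_s$ erase $A$ and map each $\overline{a}$ to $h\varphi^s(a)$. Then
  $f_s(w_t) = h\varphi^{s+t}(u)$ and $f'_s(w_t) = h\varphi^{s+t}(v)$, and these words differ exactly when $g(n-2)$
  divides $s+t$. So the words $w_t$ with $0 \leq t < g(n-2)$ are distinct, and for each of them there are two
  morphisms that disagree on this word and agree on all the others.
\end{proof}

For bounded systems, our lower bounds have matching upper bounds. For arbitrary systems, we have such an upper bound
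only for late blocks of agreement.

\begin{question}
  Is $T(n) = \exp(O(\sqrt{n \log n}))$? Is the equivalence problem for arbitrary HD0L systems in coNP?
\end{question}

\begin{thebibliography}{99}
\small
\bibitem{AL} M. H. Albert and J. Lawrence. A proof of Ehrenfeucht's conjecture. \emph{Theoret. Comput. Sci.} 41 (1985).
\bibitem{BM} J. Berstel and M. Mignotte. Deux propriétés décidables des suites récurrentes linéaires. \emph{Bull. Soc. Math. France} 104 (1976).
\bibitem{CF} K. Culik II and I. Friš. The decidability of the equivalence problem for D0L-systems. \emph{Inform. and Control} 35 (1977).
\bibitem{CK} K. Culik II and J. Karhumäki. Systems of equations over a free monoid and Ehrenfeucht's conjecture. \emph{Discrete Math.} 43 (1983).
\bibitem{EPSW} G. Everest, A. van der Poorten, I. Shparlinski, and T. Ward. \emph{Recurrence Sequences}. American Mathematical Society, 2003.
\bibitem{FW} N. J. Fine and H. S. Wilf. Uniqueness theorems for periodic functions. \emph{Proc. Amer. Math. Soc.} 16 (1965).
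\bibitem{Gu} V. S. Guba. Equivalence of infinite systems of equations in free groups and semigroups to finite subsystems. \emph{Mat. Zametki} 40 (1986).
\bibitem{Ha} R. Hamai. Four independent word equations in three variables for which every triple has a nonperiodic solution. Preprint (2026), arXiv:2612.14075.
\bibitem{Ho03} J. Honkala. The equivalence problem of polynomially bounded D0L systems: a bound depending only on the size of the alphabet. \emph{Theory Comput. Syst.} 36 (2003).
\bibitem{Ho12} J. Honkala. Marked D0L systems and the $2n$-conjecture. \emph{Theoret. Comput. Sci.} 432 (2012).
\bibitem{KP} J. Karhumäki and W. Plandowski. On the size of independent systems of equations in semigroups. \emph{Theoret. Comput. Sci.} 168 (1996).
\bibitem{KS} J. Karhumäki and A. Saarela. On maximal chains of systems of word equations. \emph{Proc. Steklov Inst. Math.} 274 (2011).
\bibitem{La} E. Landau. Über die Maximalordnung der Permutationen gegebenen Grades. \emph{Arch. Math. Phys.} 5 (1903).
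\bibitem{LN} G. Levitt and J.-L. Nicolas. On the maximum order of torsion elements in $GL(n,\mathbf{Z})$ and $\mathrm{Aut}(F_n)$. \emph{J. Algebra} 208 (1998).
\bibitem{Lo} M. Lothaire. \emph{Combinatorics on Words}. Addison-Wesley, 1983.
\bibitem{NS} D. Nowotka and A. Saarela. One-variable word equations and three-variable constant-free word equations. \emph{Internat. J. Found. Comput. Sci.} 29 (2018).
\bibitem{PS} J. Peltomäki and A. Saarela. Standard words and solutions of the word equation $X_1^2 \dotsm X_n^2 = (X_1 \dotsm X_n)^2$. Preprint (2020), arXiv:2004.14657.
\bibitem{Pl} W. Plandowski. Testing equivalence of morphisms on context-free languages. \emph{Proc. ESA 1994}, LNCS 855.
\bibitem{RS} G. Rozenberg and A. Salomaa. \emph{The Mathematical Theory of L Systems}. Academic Press, 1980.
\bibitem{Ru05} K. Ruohonen. Explicit test sets for iterated morphisms in free monoids and metabelian groups. \emph{Theoret. Comput. Sci.} 330 (2005).
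\bibitem{Ru08} K. Ruohonen. D0L sequence equivalence is in $P$ for fixed alphabets. \emph{RAIRO Theor. Inform. Appl.} 42 (2008).
\bibitem{Sa15} A. Saarela. Systems of word equations, polynomials and linear algebra: a new approach. \emph{European J. Combin.} 47 (2015).
\bibitem{Sa19} A. Saarela. Word equations with $k$th powers of variables. \emph{J. Combin. Theory Ser. A} 165 (2019).
\bibitem{SM} L. J. Stockmeyer and A. R. Meyer. Word problems requiring exponential time. \emph{Proc. STOC 1973}.
\bibitem{Vi} P. M. B. Vitányi. On the size of D0L languages. \emph{L Systems}, LNCS 15, 1974.
\bibitem{YLN} K. Yokoyama, Z. Li, and I. Nemes. Finding roots of unity among quotients of the roots of an integral polynomial. \emph{Proc. ISSAC 1995}.
\end{thebibliography}

\end{document}
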